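# Long-range order in the fully-frustrated Potts piled-up-domino model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-state Potts piled-up-domino model on the square lattice is proved to order at low temperature at the point of maximal frustration, $\alpha=-1$, for every $q\ge3$. This transition had only been observed numerically, and it is absent for $q=2$. The ordered region is shown to contain a low-temperature wedge $\alpha\ge-1-cT$, so it extends to couplings at which the uniform configurations are not ground states. For large $q$ the model orders at low temperature for every $\alpha$, and the transition temperature is asymptotic to $4/(3\log q)$ for all $\alpha\le-1/3$.

## 1. Introduction

In a fully-frustrated spin model no plaquette can have all its bonds at their lowest energy, and the number of ground states often grows exponentially with the volume. Any order must then be selected by entropy, a mechanism known as order by disorder [1]. Such order is hard to establish rigorously, because there is no dominant configuration to expand around and a domain wall may cost no energy.

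The Potts piled-up-domino model has spins $\sigma_i\in\{1,\dots,q\}$ on $\mathbb Z^2$ and Hamiltonian

$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\,\delta_{\sigma_i,\sigma_j}.\tag{1}$$

Here $J_{ij}=\alpha$ on the horizontal bonds of the odd rows, which are called *dashed*, and $J_{ij}=1$ on all other bonds, which are called *solid*. The even rows are the *solid rows*. Frustration is maximal at $\alpha=-1$.

For $q=2$ the model is exactly solved [2, 3]. At $\alpha=-1$ it is disordered for all $T>0$ and critical at $T=0$ [4]. Foster, Gérard and Puha [5] studied $q=3$ using transfer matrices on strips of width up to 12. They found a transition at $T_c=0.37\pm0.01$ for $\alpha=-1$, and evidence of reentrance for $\alpha<-1$. They attributed this to an uneven weighting of the dimer coverings which describe the ground states. The numerical study was later extended to other values of $q$ [6].

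We know of no earlier proof of order at $\alpha\le-1$ for any $q\ge3$. Entropy-driven order has been proved for Potts antiferromagnets on lattices with inequivalent sublattices [7] and in high dimension [8], but those results do not apply here.

To state our results, call a bond *cut* if its two spins differ. A *wall* is a connected component of the set of dual edges crossing cut bonds. The *domino* $v=(x,k)\in\mathbb Z^2$ is the rectangle $[x,x+1]\times[2k,2k+2]$, made of two plaquettes sharing a dashed bond. Distances and diameters are measured in the sup norm of $(x,k)$. A *periodic state* is a weak limit point of the Boltzmann measures on tori of $N\times N$ dominoes, with $N=2!,3!,\dots$.

We say that the model is *ordered* if there are $C,\xi,m_0>0$ such that every periodic state is an equal mixture of $q$ Gibbs states $\mu^1,\dots,\mu^q$, invariant under domino translations, with the following properties in $\mu^a$:

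(i) A given domino is visited by a wall of diameter at least $r$ with probability at most $Ce^{-r/\xi}$.

(ii) Almost surely there is exactly one infinite cluster of equal spins, and its value is $a$.

(iii) At every site $o$ of a solid row, the magnetisation $m=[q\mu^a(\sigma_o=a)-1]/(q-1)$ is at least $m_0$.

**Theorem 1.** *For every $q\ge3$ there are $T_0,c>0$ such that the model is ordered whenever*
$$0<T\le T_0,\qquad \alpha\ge-1-cT.$$
*It is also ordered at $T=0$, $\alpha=-1$, with the uniform measure on ground states. The constants $C,\xi,m_0$ depend only on $q$.*

The Gibbs state is unique at high temperature, so there is a finite-temperature transition at $\alpha=-1$ for every $q\ge3$. The Ising solution shows that this range of $q$ is optimal.

**Theorem 2.** *Let $0<\delta<4/3$ and let $q$ be sufficiently large, depending only on $\delta$.*

*(a) If $0<T\le(4/3-\delta)/\log q$, the model is ordered for every $\alpha$.*

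*(b) If $T\ge(4/3+\delta)/\log q$ and $\alpha\le-1/3$, then $\mu(\sigma_i=\sigma_j)-1/q$ decays exponentially with distance in every periodic state $\mu$.*

The proof of Theorem 1 describes the ground states by loops of weight $n=q-1$, and splits this weight as $1+(n-1)$. Glazman and Manolescu [9], following Chayes and Machta [10], used this splitting to prove exponential decay in the hexagonal loop $O(n)$ model at the critical point of the $n=1$ model. Their argument rests on the monotonicity of the ferromagnetic Ising model, which is not available here. We use instead the positivity of the symmetric part of a Kasteleyn matrix.

Section 2 sets out this method and section 3 applies it to the ground states. Section 4 passes to finite temperature and completes the proof of Theorem 1, and section 5 discusses what remains open. Theorem 2 is proved in the appendix.

## 2. The Determinant Method

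Up to a constant, each cut bond has Boltzmann weight $e^{-J_{ij}/T}$. Share this weight between the two adjacent plaquettes, and put

$$s=e^{-1/(2T)},\qquad t=e^{-(1+\alpha)/(2T)}.$$

A plaquette with $j$ cut solid bonds then has weight

$$\begin{cases}s^j&\text{if its dashed bond is uncut }(j=0,2,3),\\ t\,s^{j-1}&\text{if its dashed bond is cut }(j=1,2,3).\end{cases}\tag{2}$$

These weights define the model for all $s,t\ge0$. The point $(s,t)=(0,1)$ gives the uniform measure on ground states at $\alpha=-1$. A plaquette whose weight contains a positive power of $s$ is a *defect*.

In this section and the next we take $s=0$ and $0<t\le1$, and write
$$z=t^{-2}\ge1,\qquad n=q-1.$$

### 2.1. Loops and dimers

In the absence of defects, a domino is either *vacant*, with no cut bond and weight $1$, or crossed by a single wall, with weight $t^2$. That wall passes through both plaquettes and crosses the dashed bond.

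Orient the wall upwards in $v=(x,k)$ if $x$ is even, and downwards if $x$ is odd. This distinguishes an *entrance* and an *exit* plaquette in each domino. Entrances and exits form the two sublattices of the dual lattice, so the orientation is consistent along walls. The possible steps between dominoes are

$$v\to v\pm e_1,\qquad v\to v+(-1)^xe_2 .$$

Paths and loops will always be self-avoiding and follow these steps. A loop on two dominoes $v,v+e_1$ is *elementary*; it surrounds one site of a dashed row.

For a finite set $\Omega$ of dominoes define

$$Z(\Omega)=\sum z^{\#\text{vacant}},\qquad \Xi(\Omega)=\sum n^{\#\text{loops}}z^{\#\text{vacant}},$$

where the sums run over families of disjoint loops in $\Omega$. The spin just inside a loop may take any of the $n$ values different from the one just outside. Hence the Potts partition function of a rectangle $\Lambda$ with all boundary spins equal to 1 is $t^{2|\Lambda|}\,\Xi(\Lambda)$.

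Place a dimer on each step of a loop, joining an exit to the next entrance, and a dimer on each vacant domino. This identifies loop families with perfect matchings of the plaquettes of $\Omega$. For $U,W\subset\Omega$ with $|U|=|W|$, let $Z(\Omega;U,W)$ be the weighted sum over matchings when the exits of $U$ and the entrances of $W$ are deleted. Such a matching describes loops together with disjoint paths from $W$ to $U$.

Define a matrix $K=K_\Omega$, acting on real functions which vanish outside $\Omega$, by

$$(K\psi)(v)=z\psi(v)-\psi(v+(-1)^xe_2)+\psi(v+e_1)-\psi(v-e_1),\qquad v\in\Omega.\tag{3}$$

The entry $K(v,w)$ belongs to the dual edge from the exit of $v$ to the entrance of $w$. By inspection, the product of the signs round every face of the dual lattice is $-1$, which is Kasteleyn's condition [11].

A *twist* at a site $o$ of a solid row reverses the signs of all dual edges crossing the vertical half-line above $o$. We write $\tilde K$ for $K$ with any finite number of twists. Such lines are the usual way to treat deleted vertices in the dimer model; see for example [12].

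**Lemma 1.** *(a) $\det K=Z(\Omega)$. Each twist multiplies the term of a loop family by $-1$ for every loop surrounding the twist site. In particular $|\det\tilde K|\le Z(\Omega)$.*

*(b) For any $U,W$ there are twists such that $Z(\Omega;U,W)=|\det\tilde K[\Omega\setminus U,\Omega\setminus W]|$.*

*Proof.* Two matchings differ by disjoint alternating cycles. A cycle of length $2h$ enclosing $p$ dual vertices encloses $p+h-1$ faces, by Pick's formula. Shifting the dimers round it changes the sign of the permutation by $(-1)^{h-1}$. The untwisted term therefore changes sign by $(-1)^p$.

The enclosed plaquettes which take part in the matching are paired with each other. Those belonging to dominoes outside $\Omega$ also come in pairs. So $p$ has the parity of the number of enclosed deleted plaquettes.

If nothing is deleted, all terms have the positive sign of the all-vacant term. A closed curve crosses the half-line above $o$ an odd number of times exactly when it surrounds $o$, and (a) follows.

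For (b), place one twist for each deleted plaquette, at one of its corners on a solid row. A cycle avoiding that plaquette encloses it exactly when it encloses the corner. All terms now have the same sign. ∎

### 2.2. Positivity

A twist starts on a solid row, so it reverses $K(v,v+e_1)$ and $K(v+e_1,v)$ together. The horizontal part of (3) thus remains antisymmetric, and the other entries are unchanged. **Every $\tilde K$ therefore has the same symmetric part** $H$, given by

$$\langle\psi,\tilde K\psi\rangle=\langle\psi,H\psi\rangle=(z-1)\sum_v\psi(v)^2+\tfrac12\sum_{v\in\mathbb Z^2}d(v)^2,\qquad d(v)=\psi(v+e_2)-\psi(v).\tag{4}$$

The bounds derived from (4) are uniform in the twists, much as the Vafa–Witten bounds [13] are uniform in the gauge field.

Since $\Omega$ is finite, $H$ is positive definite. Thus $\tilde K=H^{1/2}(1+A)H^{1/2}$ with $A$ real and antisymmetric, and so

$$\det\tilde K>0.\tag{5}$$

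Lemma 1 and Jacobi's identity for complementary minors give, for suitable twists,

$$Z(\Omega;U,W)\le Z(\Omega)\,\bigl|\det\tilde K^{-1}[W,U]\bigr|.\tag{6}$$

Put $\rho_\Omega(v)=H^{-1}(v,v)=\max_\psi\psi(v)^2/\langle\psi,H\psi\rangle$. If the column of $v$ contains a domino outside $\Omega$ within distance $\ell$ of $v$, then (4) and the Cauchy–Schwarz inequality give

$$\rho_\Omega(v)\le2\ell .\tag{7}$$

**Lemma 2.** *For any twists,*
$$\bigl|\det\tilde K^{-1}[W,U]\bigr|\le\prod_{w\in W}\rho_\Omega(w)^{1/2}\prod_{u\in U}\rho_\Omega(u)^{1/2}.$$

*Proof.* We have $\tilde K^{-1}(w,u)=\langle H^{-1/2}\delta_w,(1+A)^{-1}H^{-1/2}\delta_u\rangle$ and $\|(1+A)^{-1}\|\le1$. Apply Gram's inequality, $|\det\langle f_i,g_j\rangle|\le\prod_i\|f_i\|\|g_i\|$. ∎

A *cell* is a square of $L\times L$ dominoes, with $L\ge3$. Its *block* is the concentric $3L\times3L$ square. Given $0<\kappa\le1$, call a block $Q$ *massive* for $\Omega$ if

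$$\langle\psi,H\psi\rangle\ge\kappa\sum_{v\in Q}\psi(v)^2\qquad\text{for all $\psi$ supported in }\Omega.\tag{8}$$

In that case $\rho_\Omega\le1/\kappa$ on $Q\cap\Omega$, and $Q$ is also massive for every subset of $\Omega$. Let $\phi(v)$ be the smaller of $L$ and the distance from $v$ to the central cell of $Q$.

**Lemma 3.** *If $Q$ is massive for $\Omega$ and $u,w\in Q\cap\Omega$, then*
$$\sum_{\gamma:\,w\to u}Z(\Omega\setminus\gamma)\le\frac2\kappa\,e^{-\kappa|\phi(u)-\phi(w)|/12}\,Z(\Omega),$$
*where the sum is over paths in $\Omega$.*

*Proof.* The sum equals $Z(\Omega;\{u\},\{w\})$, so by (6) it suffices to bound $|\tilde K^{-1}(w,u)|$. We use the conjugation of Combes and Thomas [14].

Let $K_\tau=e^{\tau\phi}\tilde Ke^{-\tau\phi}$ with $\tau=\pm\kappa/12$. The matrix $K_\tau-\tilde K$ is supported in $Q\times Q$. It has at most three non-zero entries in each row and column, each of modulus at most $e^{\kappa/12}-1\le\kappa/6$. Hence, by (8),
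$$\langle\psi,K_\tau\psi\rangle\ge\tfrac12\langle\psi,H\psi\rangle .$$

For $\psi=K_\tau^{-1}\delta_u$ this gives
$$\tfrac12\langle\psi,H\psi\rangle\le\psi(u)\le\bigl(\langle\psi,H\psi\rangle/\kappa\bigr)^{1/2}.$$
Thus $\langle\psi,H\psi\rangle\le4/\kappa$, and $|\psi(w)|\le2/\kappa$ by (8). Finally $\tilde K^{-1}(w,u)=e^{\tau(\phi(u)-\phi(w))}\psi(w)$, and the sign of $\tau$ is ours to choose. ∎

## 3. Ground-State Properties

At maximal frustration $z=1$, and the first term in (4) vanishes. We now show that, when $n>1$, the loops themselves make most blocks massive.

### 3.1. The density of small loops

Colour each loop red, with weight $1$, or blue, with weight $n-1$. Then

$$\Xi(\Lambda)=\sum_b(n-1)^{|b|}Z(\Lambda\setminus b),\tag{9}$$

where $b$ is the family of blue loops and $|b|$ is their number. Given $b$, the red loops form the dimer model on $\Lambda\setminus b$. Given the uncoloured loops, each is red independently with probability $1/n$.

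**Lemma 4.** *If $z=1$ and $v,v+e_2\in\Omega$, then $Z(\Omega\setminus\{v\})\ge Z(\Omega)/8$.*

*Proof.* Let $\psi=K^{-1}\delta_v$. By Cramer's rule and (4),
$$Z(\Omega\setminus\{v\})/Z(\Omega)=\psi(v)=\langle\psi,K\psi\rangle=\tfrac12\sum_w d(w)^2 .$$
If $v$ is in an even column, (3) gives
$$1=(K\psi)(v)-(K\psi)(v+e_2)=d(v+e_2)-d(v)-d(v+e_1)+d(v-e_1).$$
In an odd column the same holds with $d(v-e_2)$ in place of $d(v+e_2)$. In both cases $\sum d^2\ge1/4$. ∎

**Lemma 5.** *Let $z=1$ and let $\Lambda$ be any finite set of dominoes. Let $E$ be a set of pairs $\{v,v+e_1\}$, each of which lies in $\Lambda$ together with its translate by $e_2$. In the model (9), the probability that no pair of $E$ carries a blue elementary loop is at most*
$$(1+p)^{-|E|},\qquad p=\frac{n-1}{64\,n^4}.$$

*Proof.* For $F\subset E$, let $\Xi_F$ and $P_F$ be the partition function and the measure with blue elementary loops forbidden on $F$. For $f\in F$,
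$$\Xi_{F\setminus\{f\}}/\Xi_F=1+(n-1)\,P_F(\text{both dominoes of $f$ are vacant}).$$

Under $P_F$, given the uncoloured loops, each loop is red independently with probability at least $1/n$. The four dominoes of $f$ and $f+e_2$ are therefore free of blue loops with probability at least $n^{-4}$. Given any such blue family, two applications of Lemma 4 show that both dominoes of $f$ are vacant with probability at least $1/64$.

The ratio is thus at least $1+p$. Multiplying these bounds gives $\Xi_E/\Xi(\Lambda)\le(1+p)^{-|E|}$. ∎

This is the step which requires $q\ge3$, since $p=0$ for the Ising model.

### 3.2. The cost of long walls

A *crossing* of a block is a path inside it with one end in the central cell and the other in the outermost layer of dominoes. The path may run in either direction. A block is *bad* if it contains a defect, or if part of a wall forms a crossing. This event depends only on the spins of the closed block, and is invariant under its horizontal and vertical reflections.

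Let $\Lambda$ be a square of $M\times M$ dominoes, tiled by $B=(M/3L)^2$ blocks. We compare two partition functions on $\Lambda$, both with the weights (2):

- $\mathcal Z^{\rm bad}_M$ has free boundary spins and is restricted to configurations in which all $B$ blocks are bad.
- $\mathcal Z^{1}_M$ has all boundary spins equal to 1 and no other restriction.

Both are polynomials in $s$ and $t$.

**Proposition 6.** *Let $q\ge3$, $0\le t\le1$ and $\varepsilon>0$. There exist $L$ and $M$ such that $\mathcal Z^{\rm bad}_M<\varepsilon^B\mathcal Z_M^1$ at $s=0$.*

*Proof.* For $t=0$ the left-hand side vanishes, so let $t>0$. If $z>1$, take $\kappa=\min(z-1,1)$. If $z=1$, take $\kappa=1/(4\ell^2)$ with $\ell=\lceil L^{1/3}\rceil$.

*Colouring.* With free boundary spins, the walls are loops and open paths ending on cut boundary bonds. There are $6M$ boundary bonds. So there are at most $2^{6M}$ choices for the cut ones, and at most $3M$ open paths. Each choice fixes the sets $W_0$ and $U_0$ of first and last dominoes of the open paths. A wall configuration comes from at most $q\,n^{3M}n^{\#\text{loops}}$ spin configurations.

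If every block is bad, select one crossing in each. The selected crossings lie on at most $B$ loops. Therefore
$$n^{\#\text{loops}}\le n^B\sum_b(n-1)^{|b|},$$
where $b$ runs over subfamilies of the remaining loops. It follows that

$$\frac{\mathcal Z^{\rm bad}_M}{\mathcal Z^1_M}\le\frac{q\,2^{6M}n^{3M+B}}{\Xi(\Lambda)}\max_{U_0,W_0}\sum_b(n-1)^{|b|}S(b).\tag{10}$$

Here $S(b)$ is the weight of the matchings counted by $Z(\Lambda\setminus b;U_0,W_0)$ which contain a crossing of every block. We set $S(b)=0$ if $b$ meets $U_0\cup W_0$.

*Fixed blue loops.* Put $\Omega=\Lambda\setminus b$, and let $Q_1,\dots,Q_g$ be the blocks of the tiling which are massive for $\Omega$. We ignore the constraint in the other blocks.

Fix a crossing $\gamma_j$ of each $Q_j$, and let $\gamma_j^\circ$ be $\gamma_j$ without its two end dominoes. Removing the dimers of these crossings leaves a matching of $\Omega'=\Omega\setminus\bigcup_j\gamma_j^\circ$. It has two deleted plaquettes in each $Q_j$, where $\rho_{\Omega'}\le1/\kappa$. It also has at most $6M$ deleted plaquettes on the boundary, where $\rho_{\Omega'}\le2M$ by (7). By (6) and Lemma 2, these matchings have total weight at most
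$$(2M)^{3M}\kappa^{-g}Z(\Omega').$$

We now sum over $\gamma_g,\dots,\gamma_1$ in turn. There are at most $81L^4$ choices for the ends of $\gamma_j^\circ$, and their values of $\phi$ differ by at least $L-2$. There are at most 9 ways to extend $\gamma_j^\circ$ to $\gamma_j$. Lemma 3 applies at each stage, because a massive block remains massive when dominoes are removed. Hence

$$S(b)\le(2M)^{3M}\eta^{g}Z(\Lambda\setminus b),\qquad\eta=1458\,L^4\kappa^{-2}e^{-\kappa(L-2)/12}.$$

Substituting in (10) gives

$$\mathcal Z^{\rm bad}_M/\mathcal Z^1_M\le q\,(8nM)^{3M}n^B\,\mathbb E[\eta^{g}],\tag{11}$$

where the expectation is taken in the model (9).

*Average over blue loops.* If $z>1$, every block is massive, and we put $\eta'=0$.

Let $z=1$, and suppose that every vertical run of $\ell$ dominoes in a block $Q$ meets $b$. Then each $\psi(v)$ with $v\in Q$ is, up to sign, a sum of at most $\ell$ differences $d$. Each difference is used by at most $2\ell$ dominoes. Thus $\sum_Q\psi^2\le2\ell^2\sum d^2$, and $Q$ is massive.

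A block which is not massive therefore contains a run free of blue loops, in one of at most $9L^2$ positions. Pair each of the lowest $\ell-1$ dominoes of the run with a horizontal neighbour in the block. None of these pairs carries a blue elementary loop. By Lemma 5, any $h$ specified blocks of the tiling all fail to be massive with probability at most $\eta'^{\,h}$, where
$$\eta'=9L^2(1+p)^{-(\ell-1)}.$$

In both cases, summing over the set of non-massive blocks gives $\mathbb E[\eta^g]\le(\eta+\eta')^B$. Both $\eta$ and $\eta'$ tend to zero as $L\to\infty$. Choose $L$ such that $n(\eta+\eta')<\varepsilon/2$. Since $B$ grows as $M^2$, we may then choose $M$ such that $q(8nM)^{3M}\le2^B$. The result follows from (11). ∎

## 4. The Finite-Temperature Phase Diagram

Fix $t_0\in[0,1]$. We shall show that the model is ordered, with uniform constants, in a neighbourhood of $(s,t)=(0,t_0)$.

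### 4.1. Symmetry breaking

The torus weight is a product of non-negative plaquette weights. It is symmetric under reflection in any column of sites and in any solid row, and is therefore reflection positive in these lines.

We use the chessboard estimate [15, 16] in the following form. Tile the torus by congruent rectangles of dominoes, an even number in each direction. Let $\mathcal A$ be an event in one closed rectangle, and let $\mathcal A_i$ be its image in rectangle $i$ under successive reflections. Then, for any set $I$ of rectangles,

$$P\Bigl(\bigcap_{i\in I}\mathcal A_i\Bigr)\le\|\mathcal A\|^{|I|},\qquad\|\mathcal A\|=P\Bigl(\bigcap_{\text{all }i}\mathcal A_i\Bigr)^{1/\#\text{rectangles}},\tag{12}$$

and $\|\cdot\|$ is subadditive over unions of events.

Take $L$ and $M$ from Proposition 6, with $t=t_0$ and $\varepsilon=8^{-9}$. The proposition is a strict inequality between polynomials, so it persists in a neighbourhood of $(0,t_0)$.

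Let $N$ be a multiple of $2M$, and divide the torus into $M\times M$ squares. Allowing adjacent squares to disagree on their common boundary can only increase a partition function. Fixing all their boundary spins to 1 can only decrease it. Applying the first bound to the numerator in (12) and the second to the denominator gives

$$\|\text{bad block}\|\le\bigl(\mathcal Z^{\rm bad}_M/\mathcal Z_M^1\bigr)^{1/B}<8^{-9}.$$

Now tile the plane with cells. Their blocks fall into nine classes, each of which is a tiling. Among any $h$ cells, at least $h/9$ have blocks in the same class. In a periodic state $\mu$, all $h$ blocks are therefore bad with probability at most $8^{-h}$.

A wall of diameter at least $r\ge3L$ cannot fit in a block, so every cell which it visits has a bad block. Starting from any one of these cells, they contain a self-avoiding nearest-neighbour chain of $h=\lceil r/(2L)\rceil$ cells. There are at most $4^h$ such chains, and hence

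$$\mu(\text{a wall of diameter}\ge r\text{ visits a given domino})\le2^{-r/(2L)}.\tag{13}$$

By the Borel–Cantelli lemma, almost surely all walls are finite and each site is surrounded by finitely many of them. By planarity, the sites surrounded by no wall then form the unique infinite cluster of equal spins.

The existence of an infinite cluster of value $a$ is a translation-invariant tail event, and by symmetry it has probability $1/q$. Conditioning $\mu$ on this event gives a translation-invariant Gibbs state $\mu^a$ satisfying (i) and (ii).

### 4.2. The magnetisation

Small loops are not rare at $\alpha=-1$, so (iii) needs a separate argument. Suppose that it fails to hold uniformly in any neighbourhood of $(0,t_0)$. Then there are states $\mu^1$, at parameters tending to $(0,t_0)$, which converge weakly to a state $\nu$ with $m\le0$.

The state $\nu$ is translation invariant and satisfies (i). It also satisfies (ii) with $a=1$. Indeed, by (13) the value of the infinite cluster can be read from a large finite box, with uniformly small probability of error.

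Apply (12) to single dominoes, using that there are two spins per domino and that the torus partition function is at least 1. For $s\le1$, the event that a domino contains a defect has norm at most $q^2s\max(1,t)^2$. So $\nu$ has no defects. If $t_0=0$, the same estimate shows that $\nu$ has no walls, and then $m=1$. We may therefore assume $t_0>0$.

The Gibbs relations between probabilities of finite patterns pass to the limit. Let $\Lambda_R$ be the square of dominoes $[-R,R]^2$. Given the loops not contained in $\Lambda_R$, the other loops of $\nu$ thus have the weights of $\Xi$ on the remaining dominoes of $\Lambda_R$. The spin just inside each of them is uniform among the $n$ permitted values.

The function $(q\delta_{\sigma,1}-1)/(q-1)$ sums to zero over the $q$ values of $\sigma$. Its conditional mean is therefore multiplied by $-1/n$ on entering a loop. Letting $R\to\infty$ gives
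$$m=\mathbb E\bigl[(-1/n)^{\#\text{loops surrounding }o}\bigr].$$

Colour the loops independently, red with probability $1/n$ and blue otherwise. Then $m=\mathbb E[Y]$, where

$$Y=(-1)^{\#\text{red loops surrounding }o}\;\mathbf 1\{\text{no blue loop surrounds }o\}.$$

Let $\mathcal F_R$ be generated by all blue loops and by the red loops not contained in $\Lambda_R$. Let $\Omega_R$ be the set of dominoes of $\Lambda_R$ which these loops leave free. With a single twist at $o$, Lemma 1 gives

$$Y_R:=\mathbb E[Y\mid\mathcal F_R]=\chi_R\,\frac{\det\tilde K_{\Omega_R}}{Z(\Omega_R)},$$

where $\chi_R\in\{0,\pm1\}$ is the factor contributed by the conditioned loops. The determinant is positive by (5), and the probability that $\chi_R=-1$ tends to zero. Hence $\mathbb E|Y_R|\to m$. Since $m\le0$, it follows that $Y_R\to0$ in probability.

We next check that, almost surely, for every $v$,

$$\sup_{R:\,v\in\Omega_R}\rho_{\Omega_R}(v)<\infty.\tag{14}$$

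For $z>1$ this follows from (4). For $z=1$, apply Lemma 5 conditionally on the loops not contained in $\Lambda_R$, and let $R\to\infty$. The probability that no blue loop meets $v,v+e_2,\dots,v+\ell e_2$ is then at most $(1+p)^{-\ell}$. So the column of $v$ almost surely meets a blue loop, and (7) gives (14).

Fix $r$ and a finite family $\Gamma$ of disjoint loops, each meeting $\Lambda_r$ and none surrounding $o$. Let $\mathcal A$ be the event that the red loops meeting $\Lambda_r$ are exactly those of $\Gamma$. Put $X=\Lambda_r\cup\Gamma$, and take $R$ so large that $X\subset\Lambda_R$. Then $\mathbb E[Y\mathbf 1_{\mathcal A}\mid\mathcal F_R]$ is either zero or equal to

$$\chi_R\,z^{|(X\cap\Omega_R)\setminus\Gamma|}\,\frac{\det\tilde K_{\Omega_R\setminus X}}{Z(\Omega_R)}.$$

Jacobi's identity and Lemma 2, with $U=W=X\cap\Omega_R$, now give

$$\bigl|\mathbb E[Y\mathbf 1_{\mathcal A}\mid\mathcal F_R]\bigr|\le|Y_R|\prod_{v\in X\cap\Omega_R}z\,\rho_{\Omega_R}(v).$$

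By (14) the right-hand side tends to zero in probability, while the left-hand side is at most 1. Hence $\mathbb E[Y\mathbf 1_{\mathcal A}]=0$.

Sum this identity over the countably many families $\Gamma$, and let $r\to\infty$. We obtain
$$0=\mathbb E\bigl[Y\,\mathbf 1\{\text{no red loop surrounds }o\}\bigr]=\nu(\text{no loop surrounds }o).$$

By translation invariance, the infinite cluster then contains no site of a solid row. This is impossible, because without defects the two ends of an uncut dashed bond agree with all four corners of its domino. The contradiction proves (iii).

By compactness, finitely many of the neighbourhoods just obtained cover a rectangle $0\le s\le\delta_0$, $0\le t\le1+\delta_0$, with $0<\delta_0<1$. Theorem 1 follows with
$$T_0=\frac1{2\log(1/\delta_0)},\qquad c=2\log(1+\delta_0).\qquad∎$$

## 5. Conclusions

The finite-temperature transition reported in [5] for $q=3$ exists, and it exists for every $q\ge3$. The proof also makes the mechanism suggested there precise. Each dimer covering is weighted by a factor $q-1$ per loop. The excess of this weight over the Ising value creates a positive density of obstacles, and these give a mass to the otherwise critical dimer model.

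For $-1-cT_0<\alpha<-1$ the model is ordered throughout the interval $(|\alpha|-1)/c\le T\le T_0$. Any reentrant paramagnetic phase approaching the point $\alpha=-1$, $T=0$ must therefore stay below a line of finite slope. For large $q$, Theorem 2 shows that there is no low-temperature paramagnetic phase at all, and that the ordered region extends to $\alpha\to-\infty$.

Several questions remain open. We have not proved the existence of the reentrant paramagnetic phase for $q=3$. The constants in Theorem 1 are not explicit, and the method gives neither the value of $T_c$ at $q=3$ nor the critical exponents. We have also not shown that the states $\mu^a$ are extremal, nor determined the sign of the magnetisation on the dashed rows.

## Appendix. The transition temperature for large $q$

We prove Theorem 2 by applying (12) to single dominoes, in the manner of Kotecký and Shlosman [17]. Norms are understood as upper limits as $N\to\infty$. Put $\theta=1/(T\log q)$, so that $s=q^{-\theta/2}$ and $t^2=q^{-\theta(1+\alpha)}$.

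The partition function per domino is at least

$$\zeta=\max\bigl\{1,\ t^2(q-1)^{1/2},\ (q-4)^2t^2s^4\bigr\}.\tag{A.1}$$

The three terms count, respectively, a uniform configuration, a close packing of elementary loops, and the configurations with every bond cut.

The *pattern* of a domino is the set of its cut bonds. The uncut bonds divide its six sites into components. When a pattern is reflected throughout the torus, each component contributes a number of free spins per domino:

- $1/2$ if it is an isolated end of the dashed bond;
- $O(1/N)$, which we count as $0$, if it touches two opposite sides of the domino;
- $1/4$ otherwise.

If $\lambda$ is the sum of these numbers and $w$ is the weight of the pattern, its norm is at most $q^\lambda w/\zeta$.

If the dashed bond is uncut, each plaquette contributes to $q^\lambda w$ a factor at most

$$1,\qquad q^{1/4-\theta},\qquad q^{1/2-3\theta/2},\tag{A.2}$$

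according as it has 0, 2 or 3 cut bonds.

If the dashed bond and $j$ of the six solid bonds are cut, then $w=t^2s^{j-2}$. Inspecting the $j$ arcs into which the perimeter is divided gives the following bounds.

| $j$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| upper bound on $\lambda$ | $1/2$ | $3/4$ | $5/4$ | $3/2$ | $2$ |

For $j=2$ we have $\lambda\le1/4$, except for the two *caps*, in which one end of the dashed bond is isolated.

*Proof of (a).* Here $\theta$ exceeds $3/4$ by a fixed amount. Call a domino *irregular* if it is neither vacant nor a cap.

Irregular patterns with an uncut dashed bond have norm tending to zero as $q\to\infty$, by (A.2) and $\zeta\ge1$. For the others, the second term of (A.1) bounds the norm by a constant times $q^{\lambda-1/2-(j-2)\theta/2}$. For $j=2,\dots,6$ the exponents are at most
$$-\tfrac14,\qquad\tfrac14-\tfrac\theta2,\qquad\tfrac34-\theta,\qquad1-\tfrac{3\theta}2,\qquad\tfrac32-2\theta,$$
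and all are negative. By subadditivity, the norm $\varepsilon$ of the event that a domino is irregular tends to zero, uniformly in $\alpha$ and $\theta$.

A wall joins a cap to only one neighbouring domino. A wall which is not an elementary loop therefore visits a non-empty connected set of irregular dominoes, together with adjacent caps. Counting chains as in section 4.1 gives (i) and (ii).

An elementary loop cannot surround a site of a solid row. The probability that such a site is surrounded by a wall is thus at most a constant times
$$\sum_{r\ge1}r^2(4\varepsilon)^{\max(1,r-2)}=O(\varepsilon),$$
which gives (iii). ∎

*Proof of (b).* Here $\theta$ is below $3/4$ by a fixed amount, and we use the third term of (A.1).

A pattern with a cut dashed bond has norm at most a constant times $q^{\lambda-2+(6-j)\theta/2}$. For $j=2,\dots,5$ the exponents are at most
$$2\theta-\tfrac32,\qquad\tfrac{3\theta}2-\tfrac54,\qquad\theta-\tfrac34,\qquad\tfrac\theta2-\tfrac12 .$$
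For a pattern with an uncut dashed bond, (A.2) and $\alpha\le-1/3$ give an exponent at most
$$\max\bigl(0,\ \tfrac12-2\theta,\ 1-3\theta\bigr)-2+\tfrac{8\theta}3 .$$
All these exponents are negative.

The only remaining pattern has every bond cut. Requiring in addition that a specified site has value 1 or 2 gives an event of norm $O(q^{-1/4})$. Hence the event that a domino contains a spin of value 1 or 2 has norm tending to zero. For large $q$, counting chains shows that the diameter of a connected set of such spins has an exponential tail.

On the torus, exchanging the values 1 and 2 throughout a maximal connected set of such spins preserves the energy. Therefore
$$\bigl|P(\sigma_i=\sigma_j=1)-P(\sigma_i=1,\sigma_j=2)\bigr|$$
is at most the probability that $i$ and $j$ lie in the same set. By symmetry, $|P(\sigma_i=\sigma_j)-1/q|$ is $q-1$ times this quantity. Letting $N\to\infty$ proves (b). ∎
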